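\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\eqdef}{\triangleq}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[1]{\ket{#1}\bra{#1}}
\newcommand{\ev}[2]{\bra{#1}#2\ket{#1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\Iacc}{I_{\mathrm{acc}}}

\begin{document}

\title{Reliable Quantum Data Locking Is Limited by the Quantum Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
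We show that the largest rate at which a noisy quantum channel carries locked classical data, with a secret key of sublinear length and an exponentially small probability of error, is its quantum capacity. The eavesdropper holds the input of the channel, and security is measured by the criterion with which Guha \emph{et al.} defined the strong locking capacity. The converse applies to every finite-dimensional channel and to arbitrary encoders: above the quantum capacity, a protocol with $K$ keys has a probability of error at least a fixed power of $1/K$. We also prove that, when the ciphertext does not reveal the key, a vanishing error and a sublinear accessible information already force the same bound. In both regimes no data can be locked over antidegradable or PPT channels, and the locking capacity can be strictly smaller than the private capacity. Protocols that both reveal their key and have a slowly vanishing error are not covered.
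\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A classical cipher that conceals a uniform message from an unbounded adversary needs a key about as long as the message~\cite{Shannon49}. Quantum data locking evades this limit: with a very short key, a sender (Alice) can encode a message so that a receiver (Bob) who shares the key recovers it, while every measurement made by an eavesdropper (Eve) returns an outcome almost independent of it~\cite{DHLST04,HLSW04}. Fawzi, Hayden, and Sen showed that a key of constant length suffices for messages of any length~\cite{FHS13}. The guarantee is not composable~\cite{KRBM07}, but the saving in key is so large that Lloyd proposed to build on it ciphers for noisy links, which he called quantum enigma machines~\cite{Lloyd13}.

To quantify the effect of noise, Guha \emph{et al.}~\cite{Guha14} introduced the \emph{strong locking capacity} $L_S$ of a channel, the largest rate at which data can be locked with a sublinear key against an eavesdropper who intercepts the channel input. Placing a noiseless locking scheme inside a quantum code shows that $L_S$ is at least the quantum capacity $Q$. In the other direction, they proved that $L_S$ vanishes for entanglement-breaking channels and that it is at most a regularized difference between a Holevo information and an accessible information. Since Bob only has to decode a classical message, it is natural to hope for rates well above $Q$.

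Later work supported this hope in neighboring models. When Eve only receives the environment of the channel, Winter showed that the resulting weak locking capacity can greatly exceed the private capacity $P$~\cite{Winter17}. Against an eavesdropper holding the input, Lupo and Lloyd obtained rates close to the classical capacity, but with a key of linear length whose renewal relies on a limit on the lifetime of Eve's memory~\cite{LL14,LL15}. For $L_S$ itself, even the relation with $P$ was left open~\cite{Guha14,Winter17}. To our knowledge, it has not been determined for any channel as simple as the $50\%$ erasure channel, with or without a requirement on the decay of the error.

We show here that the quantum capacity is the answer for every channel once the error is required to be small compared with the inverse number of keys, as it is when it decays exponentially. The proof exploits the tension between the information gained by the environment and the coherence left to Bob. It relies on the exponential strong converse for the quantum capacity, recently established by Beigi and Tomamichel~\cite{BT26} and by Cheng and Tomamichel~\cite{CT26}. A second and independent argument removes the requirement on the error, and weakens the security criterion, for protocols whose ciphertext hides the key. We point out that the definition in~\cite{Guha14} only asks for a vanishing error and allows the key to leak. We have no converse for protocols that use both of these freedoms, so the identity $L_S=Q$ without any qualification remains open.

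\section{Notation}

All systems are finite-dimensional, $d_A$ is the dimension of $A$, and logarithms are in base two. We write $[M]\eqdef\{1,\dots,M\}$. The symbols $\norm{\cdot}_1$, $\norm{\cdot}_2$, and $\norm{\cdot}$ denote the trace norm, the Hilbert--Schmidt norm, and the operator norm (or the length of a vector). Vectors need not be normalized. For a vector $\ket{\phi}$ of a bipartite system $BE$, we denote by $\phi_E\eqdef\tr_B\kb{\phi}$ its marginal and by $\sr(\phi)$ its Schmidt rank, with $\sr(0)=0$. The operator Schmidt rank $\sr(X)$ of an operator on $BE$ is the least number of product operators that sum to $X$, so that $\sr(X\phi)\leq\sr(X)\sr(\phi)$.

We use $H$ and $I$ for the von Neumann entropy and mutual information. If $\norm{\rho-\sigma}_1\leq\delta$, the Alicki--Fannes--Winter bound~\cite{Winter16} gives
\begin{align}
\label{eq:afw}
|H(X|W)_\rho-H(X|W)_\sigma|\leq\delta\log d_X+2.
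\end{align}

Throughout, $\calN_{A\to B}$ is a channel with Stinespring isometry $V_{A\to BE}$. A \emph{quantum code} of length $n$ and dimension $D$ consists of an encoding channel from $\mathbb{C}^D$ to $A^n$ and a decoding channel from $B^n$ to $\mathbb{C}^D$. Its \emph{fidelity} is the squared overlap with a maximally entangled state after one half of that state has been encoded, sent through $\calN^{\otimes n}$, and decoded. The quantum capacity is~\cite{Devetak05}
\begin{align}
\label{eq:Q}
Q\eqdef Q(\calN)=\sup_n\frac1n\max_{\rho_{A^n}}\big[H(B^n)-H(E^n)\big].
\end{align}

\section{Strong Locking Setup}
\label{sec:setup}

Alice holds a uniform message $m\in[M]$ and shares with Bob an independent uniform key $k\in[K]$. We abbreviate $x=(m,k)$. She sends a state $\rho_x$ of $A^n$, which may be mixed and entangled across the $n$ uses of the channel. Bob measures $B^n$ with a POVM $\{\Lambda_{m,k}\}_{m\in[M]}$ that depends on the key. Eve does not know the key and may perform any measurement on $A^n$. Let
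\begin{align}
\bar\rho_k\eqdef\frac1M\sum_m\rho_{m,k},\qquad\bar\rho\eqdef\frac1K\sum_k\bar\rho_k.
\end{align}
An outcome with POVM element $\Gamma$ and $\tr\Gamma\bar\rho>0$ leaves Eve with the posterior distribution
\begin{align}
p(m|\Gamma)\eqdef\frac{\sum_k\tr\Gamma\rho_{m,k}}{MK\tr\Gamma\bar\rho}.
\end{align}
Four quantities describe such a protocol:
\begin{enumerate}
\item the probability of error
\[\epsilon\eqdef1-\frac1{MK}\sum_x\tr\Lambda_x\calN^{\otimes n}(\rho_x);\]
\item the message leakage $s\eqdef\sup_\Gamma\sum_m|p(m|\Gamma)-1/M|$;
\item the accessible information $\Iacc$, the largest mutual information between the message and the outcome of a measurement of $A^n$; and
\item the key leakage $\eta\eqdef\frac1K\sum_k\norm{\bar\rho_k-\bar\rho}_1$.
\end{enumerate}
Since the probability of success is at most $d_A^n/M$, we have
\begin{align}
\label{eq:M-bound}
M\leq2d_A^n\quad\text{whenever }\epsilon\leq1/2.
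\end{align}

Following~\cite{Guha14}, $L_S(\calN)$ is the supremum of $\liminf_n\frac1n\log M_n$ over all sequences of protocols with $\log K_n=o(n)$, $\epsilon_n\to0$, and $s_n\to0$. We call such a sequence \emph{reliable} if
\begin{align}
\label{eq:reliable}
\frac{\log(1/\epsilon_n)}{\log(2K_n)}\to\infty,
\end{align}
and \emph{key-hiding} if $\eta_n\to0$. The suprema restricted to these two classes are denoted by $L_S^{\mathrm{rel}}(\calN)$ and $L_S^{\mathrm{hid}}(\calN)$.

Three comments on these definitions are in order.
\begin{enumerate}
\item Condition~\eqref{eq:reliable} places no restriction on the structure of the encoder. It holds for any sublinear key if the error decays exponentially, and for a logarithmic key if the error decays faster than every polynomial.
\item A protocol has $\eta=0$ when the key selects an orthonormal basis of a fixed space, which is then encoded in a key-independent way. This is the case for the schemes of~\cite{DHLST04,HLSW04,FHS13}.
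\item The quantity $s$ constrains every outcome of Eve, as in~\cite{FHS13,Guha14}. Winter has argued for a weaker criterion that averages over the outcomes~\cite{Winter17}. By~\eqref{eq:afw}, both criteria imply $\Iacc=o(n)$. Our converse for reliable protocols needs the first criterion, while that for key-hiding protocols only needs $\Iacc=o(n)$.
\end{enumerate}

\begin{theorem}
\label{th:main}
For every finite-dimensional channel $\calN$,
\begin{align}
L_S^{\mathrm{rel}}(\calN)=L_S^{\mathrm{hid}}(\calN)=Q(\calN).
\end{align}
Every rate below $Q(\calN)$ is achieved by protocols with $\eta_n=0$ and exponentially small $\epsilon_n$.
\end{theorem}
\begin{proof}
See Appendix~\ref{sec:main-proof}.
\end{proof}
The substance of Theorem~\ref{th:main} lies in its two converses, which are Theorems~\ref{th:reliable} and~\ref{th:hiding} below.

\section{Role of the Quantum Capacity}
\label{sec:role}

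We first make Bob's measurements projective. Let $\sfB$ be $B^n$ together with an ancilla of dimension $M$ prepared in $\ket0$, and let $\sfE\eqdef E^n$. By Naimark's theorem, for each $k$ there are mutually orthogonal projectors $\{P_{m,k}\}_m$ on $\sfB$ that sum to $\one$ and satisfy $\bra0P_x\ket0=\Lambda_x$. In particular,
\begin{align}
\label{eq:sumP}
\sum_xP_x=K\one.
\end{align}
Let $U\eqdef V^{\otimes n}\otimes\ket0$ be the resulting isometry from $A^n$ to $\sfB\sfE$, and let $\Pi\eqdef UU^\dagger$. Schmidt ranks always refer to the cut between $\sfB$ and $\sfE$.

The following lemma is the only place where the quantum capacity enters the converse for reliable protocols.

\begin{lemma}
\label{lm:split}
For every $\zeta>0$ there exist $c,\nu>0$ and $n_1$, depending only on $\calN$ and $\zeta$, for which the following holds. For every protocol of length $n\geq n_1$ and every vector $\ket\phi$ of $\sfB\sfE$, there is a set $L\subset[M]$ with
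\begin{align}
\label{eq:L-size}
|L|\leq K\lceil2^{n(Q+\zeta)}\rceil
\end{align}
such that, for each $x=(m,k)$ with $m\notin L$, some vector $\ket{\xi_x}$ satisfies
\begin{align}
\sr(\xi_x)&\leq2^{-cn}\sr(\phi),\label{eq:rank-drop}\\
\norm{\Pi P_x\phi-\xi_x}&\leq2^{1-\nu n}\norm{P_x\phi}.\label{eq:split-error}
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{sec:split-proof}.
\end{proof}

In words, applying one of Bob's projectors and returning to the image of the channel reduces the Schmidt rank by an exponential factor, except for a short list of messages. The reason is that the vectors $P_x\ket\phi$ all have their marginal on $\sfE$ inside the support of $\phi_\sfE$. If many of them remained spread over that support, the environment would learn little about the message, and they would form a quantum code of rate above $Q$.

\section{Attack Description}
\label{sec:attack}

We begin with the idea of the attack. Since Eve holds the input, she can simulate the channel and work in $\sfB\sfE$. We build outcomes of her measurement in generations, each obtained from the previous one by applying Bob's projectors for all keys and then $\Pi$. If the protocol is secure, the posterior of every outcome is spread over almost all messages, so the exceptional messages of Lemma~\ref{lm:split} can be discarded at little cost. A generation then loses only a factor of order $K$ in probability, while its Schmidt rank falls by a factor $2^{cn}$. After a constant number of generations the rank is exhausted. The probability that should have survived can only be accounted for by decoding errors.

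We now give the construction. Define
\begin{align}
\omega_x\eqdef\frac1{MK}U\rho_xU^\dagger,\qquad\omega\eqdef\sum_x\omega_x.
\end{align}
Then $\tr\omega=1$, $\Pi\omega_x=\omega_x$, and
\begin{align}
\label{eq:error}
\sum_x\tr(\one-P_x)\omega_x=\epsilon.
\end{align}
For any vector $\ket\gamma$ of $\sfB\sfE$, a positive multiple of $U^\dagger\kb\gamma U$ is a POVM element on $A^n$. The definition of $s$ therefore gives, for every $L\subset[M]$,
\begin{align}
\label{eq:security}
\sum_{m\in L}\sum_k\ev{\gamma}{\omega_{m,k}}\leq\Big(\frac{|L|}M+\frac s2\Big)\ev{\gamma}{\omega}.
\end{align}
For $\theta>0$, let $w(\theta)$ be the sum of the eigenvalues exceeding $\theta$, taken over all the operators $\omega_x$ and with multiplicity.

Fix $\zeta>0$, take $c$ and $\nu$ from Lemma~\ref{lm:split}, and set
\begin{align}
t\eqdef\lfloor c^{-1}\log d_E\rfloor+1.
\end{align}
Given $\theta>0$, put $\theta'\eqdef2^{-\nu n}\theta$. We define finite families $\calF_0,\dots,\calF_t$. Each member $y$ of a family has a label $x(y)\in[M]\times[K]$, a vector $\ket{\gamma_y}$, and a low-rank surrogate $\ket{\phi_y}$.
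\begin{enumerate}
\item Choose an orthonormal eigenbasis of each $\omega_x$. For each basis vector $\ket v$ of $\omega_x$ whose eigenvalue exceeds $\theta'$, the family $\calF_0$ has a member with label $x$ and
\begin{align}
\ket{\gamma_y}=\ket{\phi_y}\eqdef K^{-1/2}P_x\ket v.
\end{align}
\item For $y\in\calF_j$, let $L_y$ and $\ket{\xi_{y,x}}$ be the set and the vectors that Lemma~\ref{lm:split} provides for $\ket{\phi_y}$. For each $x=(m,k)$ with $m\notin L_y$, the family $\calF_{j+1}$ has a member $(y,x)$ with label $x$ and
\begin{align}
\ket{\gamma_{y,x}}&\eqdef K^{-1/2}\Pi P_x\ket{\gamma_y},\\
\ket{\phi_{y,x}}&\eqdef K^{-1/2}\ket{\xi_{y,x}}.
\end{align}
\end{enumerate}
With all sums over $y\in\calF_j$, we track
\begin{align}
\Gamma_j&\eqdef\sum_y\kb{\gamma_y},&g_j&\eqdef\sum_y\ev{\gamma_y}{\omega_{x(y)}},\\
\Sigma_j&\eqdef\sum_y\norm{\gamma_y}^2,&e_j^2&\eqdef\sum_y\norm{\gamma_y-\phi_y}^2.
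\end{align}
The surrogates only serve to select the lists $L_y$ and to bound $\Sigma_t$. The vectors $\ket{\gamma_y}$ evolve linearly, so that they remain outcomes of a measurement. Indeed, $\Gamma_0\leq\frac1K\sum_xP_x=\one$ by~\eqref{eq:sumP}, and $\Gamma_{j+1}\leq\frac1K\sum_x\Pi P_x\Gamma_jP_x\Pi$. Hence, for all $j$,
\begin{align}
\label{eq:frame}
\Gamma_j\leq\one,\qquad\Sigma_j\leq\Sigma_0\leq w(\theta')/\theta'.
\end{align}
The bounds on $\Sigma_j$ hold because $\frac1K\sum_x\norm{P_x\gamma}^2=\norm\gamma^2$ and because $\calF_0$ has at most $w(\theta')/\theta'$ members.

\section{Converse Analysis}
\label{sec:analysis}

\subsection{Reliable protocols}

\begin{theorem}
\label{th:reliable}
For every $\zeta>0$ and $s_0\in[0,2)$, there exist constants $C$ and $n_0$, depending only on $\calN$, $\zeta$, and $s_0$, with the following property. Every protocol of length $n\geq n_0$ with
\begin{align}
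\log M\geq n(Q+2\zeta),\quad\log K\leq n/C,\quad s\leq s_0
\end{align}
has probability of error
\begin{align}
\epsilon\geq(2K)^{-C}.
\end{align}
\end{theorem}

\begin{remark}
The message leakage may be any constant below its trivial bound of $2$, and the key may have a small linear length. In particular, a bounded key and a vanishing error are incompatible with any rate above $Q$, even at constant leakage.
\end{remark}

\begin{remark}
We explain why the argument stops short of a vanishing error. The outcomes in $\calF_t$ have total probability only guaranteed to be $K^{-O(1)}$. A part of the codewords with weight $\epsilon\gg K^{-O(1)}$, on which Bob fails, could dominate these outcomes and flatten their posteriors. Excluding this would require completing them into a measurement that succeeds with constant probability, which we can only do for key-hiding protocols.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:reliable}]
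We may assume $\epsilon\leq1/2$. Let
\begin{align}
\kappa\eqdef1-\frac{s_0}2,\qquad q\eqdef\Big(\frac\kappa{4K}\Big)^{t+1}.
\end{align}
We take $C\geq\max\{1,2/\zeta,2(t+1)/\nu\}$. We then take $n_0\geq n_1$ large enough that, for $n\geq n_0$,
\begin{align}
K\lceil2^{n(Q+\zeta)}\rceil&\leq\kappa M/2,\label{eq:c1}\\
(1+2^{1-\nu n})^t-1&\leq3t\,2^{-\nu n},\label{eq:c2}\\
9t^22^{-\nu n}&\leq q/2.\label{eq:c3}
\end{align}
Fix $\theta>0$ and consider the families of Section~\ref{sec:attack}. We bound $g_t$ from below and from above.

For the lower bound, let $\ket v$ be a unit eigenvector of $\omega_x$ with eigenvalue $\lambda$. Since $\omega_x\geq\lambda\kb v$,
\begin{align}
\ev{v}{P_x\omega_xP_x}&\geq\lambda\ev{v}{P_x}^2\nonumber\\
&\geq\lambda-2\lambda\ev{v}{(\one-P_x)}.
\end{align}
Summing over $\calF_0$ and using~\eqref{eq:error}, we obtain
\begin{align}
\label{eq:g0}
g_0\geq\frac{w(\theta')-2\epsilon}K\geq\frac\kappa{4K}w(\theta')-2\epsilon.
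\end{align}
Now let $j<t$, and write $\sum'$ for the sum over $y\in\calF_j$ and $x=(m,k)$ with $m\notin L_y$. With $P_x^\perp\eqdef\one-P_x$, we have
\begin{align}
\frac\kappa2g_j&\leq\frac\kappa2\sum_{y\in\calF_j}\ev{\gamma_y}{\omega}\stackrel{(a)}{\leq}\sum{}'\norm{\sqrt{\omega_x}\,\gamma_y}^2\nonumber\\
&\leq2\sum{}'\norm{\sqrt{\omega_x}P_x\gamma_y}^2+2\sum{}'\norm{\sqrt{\omega_x}P_x^\perp\gamma_y}^2\nonumber\\
&\stackrel{(b)}{\leq}2Kg_{j+1}+2\tr\Big(\Gamma_j\sum_xP_x^\perp\omega_xP_x^\perp\Big)\nonumber\\
&\stackrel{(c)}{\leq}2Kg_{j+1}+2\epsilon.
\end{align}
Here $(a)$ follows from~\eqref{eq:security}, because $|L_y|/M+s/2\leq1-\kappa/2$ by~\eqref{eq:L-size} and~\eqref{eq:c1}; $(b)$ follows from $\sqrt{\omega_x}=\sqrt{\omega_x}\,\Pi$; and $(c)$ follows from~\eqref{eq:error} and~\eqref{eq:frame}. Thus $g_{j+1}\geq\frac\kappa{4K}g_j-\epsilon$, and together with~\eqref{eq:g0},
\begin{align}
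\label{eq:lower}
g_t\geq q\,w(\theta')-(t+2)\epsilon.
\end{align}

For the upper bound, we write
\begin{multline}
\sqrt K(\gamma_{y,x}-\phi_{y,x})\\
=\Pi P_x(\gamma_y-\phi_y)+(\Pi P_x\phi_y-\xi_{y,x}).
\end{multline}
Minkowski's inequality, \eqref{eq:sumP}, and~\eqref{eq:split-error} give
\begin{align}
e_{j+1}&\leq e_j+2^{1-\nu n}\Big(\sum_{y\in\calF_j}\norm{\phi_y}^2\Big)^{1/2}\nonumber\\
&\leq e_j+2^{1-\nu n}\big(\sqrt{\Sigma_0}+e_j\big).
\end{align}
As $e_0=0$, it follows from~\eqref{eq:c2} that $e_t\leq3t\,2^{-\nu n}\sqrt{\Sigma_0}$. By~\eqref{eq:rank-drop}, every surrogate in $\calF_t$ has Schmidt rank at most $d_E^n2^{-tcn}<1$, and is therefore zero. Consequently,
\begin{align}
\label{eq:size}
\Sigma_t=e_t^2\leq9t^22^{-2\nu n}w(\theta')/\theta'.
\end{align}
Let $\omega_x^>$ be the part of $\omega_x$ with eigenvalues exceeding $\theta$, so that $\omega_x\leq\theta\one+\omega_x^>$. We have
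\begin{align}
g_t&\leq\theta\Sigma_t+\tr\Big(\Gamma_t\sum_x\omega_x^>\Big)\nonumber\\
&\stackrel{(a)}{\leq}9t^22^{-\nu n}w(\theta')+w(\theta)\stackrel{(b)}{\leq}\frac q2w(\theta')+w(\theta),\label{eq:upper}
\end{align}
where $(a)$ follows from~\eqref{eq:size} and~\eqref{eq:frame}, and $(b)$ follows from~\eqref{eq:c3}.

Combining~\eqref{eq:lower} and~\eqref{eq:upper}, we have shown that, for every $\theta>0$,
\begin{align}
\label{eq:recursion}
w(2^{-\nu n}\theta)\leq\frac2q\big(w(\theta)+(t+2)\epsilon\big).
\end{align}
Let $J\eqdef\lceil(2\log d_A+3)/\nu\rceil$. Starting from $w(1)=0$ and applying~\eqref{eq:recursion} $J$ times yields
\begin{align}
w(2^{-J\nu n})\leq J(t+2)(2/q)^J\epsilon.
\end{align}
On the other hand, by~\eqref{eq:M-bound} the operators $\omega_x$ have at most $MKd_A^n\leq2^{n+1}d_A^{2n}$ nonzero eigenvalues in total. Those not exceeding $2^{-J\nu n}\leq2^{-3n}d_A^{-2n}$ sum to at most $1/2$, so that $w(2^{-J\nu n})\geq1/2$. Hence,
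\begin{align}
\epsilon\geq\frac{2^{-J}}{2J(t+2)}\Big(\frac\kappa{4K}\Big)^{J(t+1)}.
\end{align}
Since $J$, $t$, and $\kappa$ do not depend on the protocol, the right-hand side is at least $(2K)^{-C}$ after enlarging $C$, which preserves~\eqref{eq:c1}--\eqref{eq:c3}.
\end{proof}

\subsection{Key-hiding protocols}

We now assume that the average ciphertext hardly depends on the key. In exchange, we need neither a rate of decay for the error nor a guarantee for each individual outcome.

\begin{theorem}
\label{th:hiding}
Every sequence of protocols with $\epsilon_n\to0$, $\eta_n\to0$, and $\log K_n=O(n)$ satisfies
\begin{align}
\log M_n\leq nQ+\Iacc+\log K_n+o(n).
\end{align}
\end{theorem}

The idea is to view the encoding as a measurement of a system that purifies $\bar\rho$, and to repeat this measurement with fresh keys. Because Bob can predict its outcome, it hardly disturbs the correlation between the purifier and the environment. After sufficiently many repetitions, the later outcomes contain almost all that the environment knows about the first one. But these outcomes are also available to Eve, so they say little about the message.

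Let $\sfR$ be a copy of $A^n$. For an operator $X$ on $A^n$, let $\ket X\eqdef\sum_iX\ket i\otimes\ket i_\sfR$, so that $(\one\otimes G^T)\ket X=\ket{XG}$. Define
\begin{align}
\ket\Psi_{\sfB\sfE\sfR}&\eqdef U\ket{\sqrt{\bar\rho}},\\
G_{m,k}&\eqdef M^{-1/2}\big(\bar\rho_k^{-1/2}\rho_{m,k}\bar\rho_k^{-1/2}+Z_k\big)^{1/2},
\end{align}
where inverses are taken on the support and $Z_k$ projects onto the kernel of $\bar\rho_k$. For each $k$ we have $\sum_mG_{m,k}^2=\one$. The operators $K^{-1/2}G_x^T$ are thus the Kraus operators of an instrument on $\sfR$ with outcome $x$. We denote by $\calG$ the channel obtained by ignoring this outcome.

\begin{lemma}
\label{lm:mirror}
If $\delta\eqdef\epsilon+2\sqrt\eta\leq1$, then
\begin{align}
\frac1K\sum_x\ev{\Psi}{P_x\otimes(G_x^2)^T}&\geq1-\delta,\label{eq:m1}\\
\norm{(\mathrm{id}_\sfE\otimes\calG)(\Psi_{\sfE\sfR})-\Psi_{\sfE\sfR}}_1&\leq3\sqrt\delta,\label{eq:m2}\\
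\frac1K\sum_x\Big\Vert G_x\bar\rho G_x-\frac{\rho_x}M\Big\Vert_1&\leq5\sqrt\delta.\label{eq:m3}
\end{align}
\end{lemma}
\begin{proof}
See Appendix~\ref{sec:mirror-proof}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hiding}]
We have $\delta\to0$ and, by~\eqref{eq:M-bound}, $\log(MK)=O(n)$. Fix an integer $N$ independent of $n$. Let $\tau^{(u)}$ be the state obtained from $\ket\Psi$ by applying the instrument $u+1$ times and recording the outcomes $X_0,\dots,X_u$. We write $X_i^u\eqdef(X_i,\dots,X_u)$ and $X_0=(\hat M,\hat K)$.

We first choose the number of repetitions, by a use of the chain rule similar to that in~\cite{BPH15}. In the state $\tau^{(N-1)}$,
\begin{align}
\sum_{j=0}^{N-1}I(X_j;\sfE\sfR|X_{j+1}^{N-1})&=I(X_0^{N-1};\sfE\sfR)\nonumber\\
&\leq n\log(d_Ad_E).
\end{align}
The marginal of $\tau^{(N-1)}$ on $X_j^{N-1}\sfE\sfR$ results from applying the instrument $N-j$ times to $(\mathrm{id}\otimes\calG^j)(\Psi_{\sfE\sfR})$. By~\eqref{eq:m2}, it is within $3j\sqrt\delta$ in trace norm of the marginal of $\tau^{(N-1-j)}$ on $X_0^{N-1-j}\sfE\sfR$. By~\eqref{eq:afw}, there is then some $u<N$ such that, in $\tau^{(u)}$,
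\begin{align}
\label{eq:cmi}
I(X_0;\sfE\sfR|X_1^u)\leq\frac nN\log(d_Ad_E)+o(n).
\end{align}
We work with $\tau^{(u)}$ from now on, and set $Y\eqdef(\hat K,X_1^u)$.

We next show that $Y$ says little about $\hat M$. The probability of the outcomes $x_0,\dots,x_u$ is
\begin{align}
K^{-u-1}\tr\big(G_{x_u}\cdots G_{x_1}\,(G_{x_0}\bar\rho G_{x_0})\,G_{x_1}\cdots G_{x_u}\big).
\end{align}
By~\eqref{eq:m3}, replacing $G_{x_0}\bar\rho G_{x_0}$ with $\rho_{x_0}/M$ changes this distribution by at most $5\sqrt\delta$ in $\ell_1$ norm. After the replacement, it describes the actual protocol, in which Eve measures $A^n$ with $u$ rounds of the instrument $\{K^{-1/2}G_x\}$. Using~\eqref{eq:afw} again,
\begin{align}
H(\hat M|Y)&\geq H(\hat M|X_1^u)-\log K\nonumber\\
&\geq\log M-\Iacc-\log K-o(n).\label{eq:equivocation}
\end{align}

Finally, measure $\sfR$ in the basis $\{\ket i\}$, with outcome $Z$. Given $(\hat M,Y,Z)$, the state of $\sfB\sfE$ is pure and lies in the image of $U$. Given $(Y,Z)$, it is therefore the image of some input state, to which~\eqref{eq:Q} applies. We obtain
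\begin{align}
nQ&\geq H(\sfB|YZ)-H(\sfE|YZ)\nonumber\\
&\stackrel{(a)}{=}H(\hat M|\sfE YZ)-H(\hat M|\sfB YZ)\nonumber\\
&\stackrel{(b)}{\geq}H(\hat M|\sfE\sfR Y)-H(\hat M|\sfB\hat K)\nonumber\\
&\stackrel{(c)}{\geq}H(\hat M|Y)-I(X_0;\sfE\sfR|X_1^u)-1-\delta\log M.
\end{align}
Here $(a)$ follows from $H(\sfB|\hat MYZ)=H(\sfE|\hat MYZ)$, and $(b)$ follows from data processing, with $\sfR$ taken before its measurement. Step $(c)$ follows from the chain rule, and from Fano's inequality with~\eqref{eq:m1}, because the later operations on $\sfR$ leave the marginal on $X_0\sfB$ unchanged. Substituting~\eqref{eq:cmi} and~\eqref{eq:equivocation}, and recalling that $N$ is arbitrary, proves the theorem.
\end{proof}

\subsection{Examples}

For the erasure channel with input dimension $d$ and erasure probability $p$, Theorem~\ref{th:main} and~\cite{BDS97} give
\begin{align}
L_S^{\mathrm{rel}}=L_S^{\mathrm{hid}}=\max\{0,1-2p\}\log d.
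\end{align}
The upper bound of~\cite{Guha14} does not capture this threshold. For $d=2$, the six Pauli eigenstates have Holevo information $1-p$ at the output and accessible information $1/3$ at the input~\cite{Sanchez93}, so that bound is positive for all $p<2/3$.

More generally, both capacities vanish for every antidegradable channel and for every channel whose Choi state has a positive partial transpose (PPT). Some PPT channels have a positive private capacity~\cite{HPHH08,SY08}. Since $Q\leq P$, we conclude that
\begin{align}
L_S^{\mathrm{rel}}(\calN)=L_S^{\mathrm{hid}}(\calN)\leq P(\calN)
\end{align}
for every channel, and that the inequality can be strict.

\appendix

\section{Proof of Theorem~\ref{th:main}}
\label{sec:main-proof}

The achievability part is the construction of~\cite{Guha14}; we only check its error and its key leakage. It rests on two known results.

\begin{proposition}[\cite{FHS13}]
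\label{pr:fhs}
For every $s>0$ there is an integer $b$ with the following property. For all large $\ell$, there are at most $2^b$ unitaries $W_k$, acting on $\ell$ qubits and an ancilla of at most $b$ qubits, such that the states $W_k(\kb m\otimes\pi)W_k^\dagger$ with $m\in[2^\ell]$ have message leakage at most $s$. Here $\pi$ is the maximally mixed state of the ancilla.
\end{proposition}

\begin{proposition}[\cite{KW04,HHWY08}; see also \cite{CT26}]
\label{pr:direct}
For every $R<Q$ there is $a>0$ such that, for all large $n$, any number of qubits up to $nR$ can be sent by a quantum code of length $n$ with fidelity at least $1-2^{-an}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Rate zero is trivially achievable, so let $0<R<Q$ and $\ell=\lceil nR\rceil$. Let $s_n\to0$ so slowly that Proposition~\ref{pr:fhs} applies with $b=o(n)$. Alice passes the states of Proposition~\ref{pr:fhs} through the encoder of Proposition~\ref{pr:direct}, used at a rate between $R$ and $Q$. Bob decodes, applies $W_k^\dagger$, and measures the first $\ell$ qubits.

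For each $k$, the encoded state is a uniformly chosen vector of an orthonormal basis. The average fidelity over a basis is at least the fidelity of the code, so $\epsilon_n$ is exponentially small and~\eqref{eq:reliable} holds. The average state does not depend on $k$, so $\eta_n=0$. Every POVM element on $A^n$ pulls back through the encoder to a POVM element on its input, so the message leakage is at most $s_n$.

Conversely, consider a sequence of protocols with $\log K_n=o(n)$, $\epsilon_n\to0$, and $s_n\to0$, whose rate exceeds $Q$. Theorem~\ref{th:reliable} gives $\log(1/\epsilon_n)\leq C\log(2K_n)$ for large $n$, so the sequence is not reliable. Since $\Iacc=o(n)$, Theorem~\ref{th:hiding} shows that it is not key-hiding either.
\end{proof}

\section{Proof of Lemma~\ref{lm:split}}
\label{sec:split-proof}

We need the following two tools.

\begin{proposition}[Exponential strong converse~\cite{BT26,CT26}]
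\label{pr:sc}
For every finite-dimensional channel and every $\zeta>0$ there is $\alpha>0$ such that, for all large $n$, every quantum code of length $n$ and dimension at least $2^{n(Q+\zeta)}$ has fidelity at most $2^{-\alpha n}$.
\end{proposition}

\begin{proposition}[\cite{BCWZ99}]
\label{pr:and}
There is a constant $C_0$ such that, for $2^{-n}\leq\varepsilon\leq1/3$, some real multilinear polynomial of degree at most $C_0\sqrt{n\log(1/\varepsilon)}$ is within $\varepsilon$ of $z_1z_2\cdots z_n$ at every point of $\{0,1\}^n$.
\end{proposition}

The next lemma is the low-degree approximation of the Stinespring projector used by Beigi and Tomamichel~\cite{BT26}. We include the short proof in the form that we need.

\begin{lemma}
\label{lm:approx}
For every $c>0$ there is $\nu\in(0,c/2]$ such that, for all large $n$, some operator $\widetilde\Pi$ on $\sfB\sfE$ satisfies $\norm{\Pi-\widetilde\Pi}\leq2^{-\nu n}$ and $\sr(\widetilde\Pi)\leq2^{cn}$.
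\end{lemma}
\begin{proof}
We have $\Pi=\Pi_1\cdots\Pi_n\otimes\kb0$, where the commuting projectors $\Pi_i=VV^\dagger$ act on $B_iE_i$. Take the polynomial $f$ of Proposition~\ref{pr:and} with $\varepsilon=2^{-\nu n}$, and set $\widetilde\Pi\eqdef f(\Pi_1,\dots,\Pi_n)\otimes\kb0$. The bound on the norm follows by simultaneous diagonalization.

The degree of $f$ is at most $\mu n$ with $\mu\eqdef C_0\sqrt\nu$. For $\mu\leq1/2$ it has at most $2^{nh(\mu)}$ monomials, where $h$ is the binary entropy. Each monomial has operator Schmidt rank at most $d_E^{2\mu n}$. It remains to take $\nu$ so small that $h(\mu)+2\mu\log d_E\leq c$.
\end{proof}

The following lemma is a version, for small fidelities, of the principle that quantum information is recoverable when the environment learns nothing~\cite{SW02,Devetak05}.

\begin{lemma}
\label{lm:code}
Let $T$ be a projector of rank $r\geq1$ on $\sfE$, let $\lambda,\beta>0$, and fix a key $k$. Suppose that, for each $m$ in a nonempty set $S\subset[M]$, a vector $\ket{f^m}$ of $\sfB\sfE$ satisfies $\norm{f^m}\leq1$ and
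\begin{align}
P_{m,k}\ket{f^m}=\ket{f^m},\quad f^m_\sfE\leq\frac\lambda rT,\quad\norm{\Pi f^m}^2\geq\beta.
\end{align}
Then there is a quantum code of length $n$ and dimension $|S|$ with fidelity at least $\beta^2/\lambda$.
\end{lemma}
\begin{proof}
Let $\ket\chi_{F\sfE}$ be a purification of $T/r$ with $d_F=r$. Because $f^m_\sfE\leq\lambda T/r$, there is a contraction $C_m$ from $F$ into the range of $P_{m,k}$ such that $\ket{f^m}=\sqrt\lambda\,C_m\ket\chi$. Define
\begin{align}
O\eqdef\sum_{m\in S}U^\dagger\ket{f^m}\bra m,\qquad D\eqdef\sum_{m\in S}\ket m\otimes C_m^\dagger.
\end{align}
The vectors $\ket{f^m}$ are orthogonal, so $O$ is a contraction. So is $D$, since $D^\dagger D=\sum_mC_mC_m^\dagger\leq\sum_mP_{m,k}\leq\one$.

We complete $O$ to an encoding channel by adding Kraus operators. The decoder appends the ancilla $\ket0$, applies a channel that has $D$ among its Kraus operators, and discards $F$. We keep only the contribution of $O$ and $D$ to the fidelity, and project the discarded system $F\sfE$ onto $\ket\chi$. The fidelity is then at least
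\begin{align}
\Big|\frac1{|S|}\sum_{m\in S}\bra\chi C_m^\dagger\Pi\ket{f^m}\Big|^2=\frac1\lambda\Big(\frac1{|S|}\sum_{m\in S}\norm{\Pi f^m}^2\Big)^2,
\end{align}
which is at least $\beta^2/\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:split}]
Take $\alpha$ from Proposition~\ref{pr:sc}, set $c\eqdef\alpha/5$, and take $\nu$ and $\widetilde\Pi$ from Lemma~\ref{lm:approx}. Let $n_1$ be large enough for both statements, and put $\lambda\eqdef2^{2cn}$ and $\beta\eqdef2^{-cn}$. The claim is trivial for $\phi=0$. Otherwise, let $r\eqdef\sr(\phi)$ and let $T$ project onto the support of $\phi_\sfE$.

For each $x$, we split the Schmidt decomposition of $\ket{u^x}\eqdef P_x\ket\phi$ as
\begin{align}
\ket{u^x}=\ket{a^x}+\ket{b^x},
\end{align}
where $\ket{a^x}$ collects the terms whose squared Schmidt coefficient exceeds $\lambda\norm{u^x}^2/r$. There are at most $r/\lambda$ such terms. Since $u^x_\sfE\leq\phi_\sfE$, the remainder satisfies
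\begin{align}
P_x\ket{b^x}=\ket{b^x},\qquad b^x_\sfE\leq\frac\lambda r\norm{u^x}^2\,T.
\end{align}

Call $x$ \emph{exceptional} if $\norm{\Pi b^x}^2>\beta\norm{u^x}^2$. For a fixed key $k$, the vectors $\ket{b^x}/\norm{u^x}$ with $x=(m,k)$ exceptional meet the hypotheses of Lemma~\ref{lm:code}. They yield a quantum code with fidelity at least $2^{-4cn}>2^{-\alpha n}$. By Proposition~\ref{pr:sc}, there are therefore fewer than $2^{n(Q+\zeta)}$ of them. Let $L$ be the set of messages that are exceptional for at least one key. Then~\eqref{eq:L-size} holds.

For $x=(m,k)$ with $m\notin L$, define $\ket{\xi_x}\eqdef\widetilde\Pi\ket{a^x}$. Its Schmidt rank is at most $2^{cn}r/\lambda=2^{-cn}r$. Moreover,
\begin{align}
\norm{\Pi u^x-\xi_x}&\leq\norm{\Pi b^x}+\norm{\Pi-\widetilde\Pi}\,\norm{a^x}\nonumber\\
&\leq\big(2^{-cn/2}+2^{-\nu n}\big)\norm{u^x},
\end{align}
which gives~\eqref{eq:split-error} because $\nu\leq c/2$.
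\end{proof}

\section{Proof of Lemma~\ref{lm:mirror}}
\label{sec:mirror-proof}

The estimates below are of the kind used for almost synchronous correlations~\cite{Vidick22}. If two families of operators or vectors satisfy $\sum_x\norm{X_x}_2^2=\sum_x\norm{Y_x}_2^2=1$, the Cauchy--Schwarz inequality gives
\begin{align}
\label{eq:cs}
\sum_x\norm{X_xX_x^\dagger-Y_xY_x^\dagger}_1\leq2\Big(\sum_x\norm{X_x-Y_x}_2^2\Big)^{1/2}.
\end{align}
We write $\sigma\eqdef\sqrt{\bar\rho}$ and $\hat P_x\eqdef U^\dagger P_xU$.

\begin{proof}[Proof of Lemma~\ref{lm:mirror}]
Apply~\eqref{eq:cs} to $X_x=K^{-1/2}\sigma G_x$ and $Y_x=K^{-1/2}\sqrt{\bar\rho_k}\,G_x$, for which $Y_xY_x^\dagger=\rho_x/(MK)$. The Powers--St{\o}rmer inequality~\cite{PS70} gives $\norm{\sigma-\sqrt{\bar\rho_k}}_2^2\leq\norm{\bar\rho-\bar\rho_k}_1$, and hence
\begin{align}
\label{eq:steer}
\frac1K\sum_x\Big\Vert\sigma G_x^2\sigma-\frac{\rho_x}M\Big\Vert_1\leq2\sqrt\eta.
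\end{align}
Since $\ev{\Psi}{P_x\otimes(G_x^2)^T}=\tr(\hat P_x\sigma G_x^2\sigma)$, this proves~\eqref{eq:m1}.

Because $G_x\geq G_x^2$, we deduce from~\eqref{eq:m1} that
\begin{multline}
\frac1K\sum_x\norm{G_x^T\Psi-P_x\Psi}^2\\
=2-\frac2K\sum_x\ev{\Psi}{P_x\otimes G_x^T}\leq2\delta.
\end{multline}
We apply~\eqref{eq:cs} to these two families of vectors and trace out $\sfB$. The projectors $P_x$ act on $\sfB$ alone and satisfy~\eqref{eq:sumP}, so the second family returns $\Psi_{\sfE\sfR}$. This proves~\eqref{eq:m2}, as $2\sqrt2\leq3$.

For the last claim, we follow Barnum and Knill~\cite{BK02}. The form $(X,Y)\mapsto\tr(\sigma X\sigma Y)$ is positive semidefinite on Hermitian operators, and $\frac1K\sum_x\tr(\sigma\hat P_x\sigma\hat P_x)\leq1$. The Cauchy--Schwarz inequality and~\eqref{eq:m1} therefore give
\begin{align}
(1-\delta)^2&\leq\frac1K\sum_x\tr(\sigma G_x^2\sigma G_x^2)\nonumber\\
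&\leq\frac1K\sum_x\tr(\sigma G_x\sigma G_x).
\end{align}
Expanding the square, we find $\frac1K\sum_x\norm{G_x\sigma-\sigma G_x}_2^2\leq4\delta$. By~\eqref{eq:cs},
\begin{align}
\frac1K\sum_x\norm{G_x\bar\rho G_x-\sigma G_x^2\sigma}_1\leq4\sqrt\delta.
\end{align}
Adding~\eqref{eq:steer} and using $2\sqrt\eta\leq\delta\leq\sqrt\delta$ proves~\eqref{eq:m3}.
\end{proof}

\end{document}
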